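\documentclass[preprint,aps,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fn{\mathfrak{n}}
\def\fm{\mathfrak{m}}

\begin{document}

\title{Theoretical Constraints on the Higgs Couplings to All Orders in $v/f$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We turn the known sign constraints on the couplings of a pseudo-Nambu-Goldstone Higgs boson into quantitative bounds, and determine when they fail. At tree level and two-derivative order we find: 1) in any compact coset with a single decay constant, with any number of heavy vectors and any scalar mixing, the $hWW$ coupling is reduced by at least an amount fixed by the embedding of the electroweak group, provided $\rho=1$ and no doubly-charged scalar couples to $WW$. The bound holds to all orders in $v/f$, is saturated by $SO(5)/SO(4)$, and extends to $\rho\neq1$. 2) With several decay constants, a single commutator decides whether the sign of the operator ${\cal O}_H$ is protected. 3) Under stated conditions on the fermion representations, gluon fusion is reduced at finite $v/f$, and the non-linearity of the top Yukawa coupling has a sharp positive lower bound, for any number of top partners. Finally we construct a compact, custodially symmetric coset, with a top partner that cancels the quadratic divergence, in which the couplings to $W$, $Z$, top quarks and gluons are all enhanced. It has a renormalizable completion. Compactness and naturalness alone therefore do not imply reduced Higgs couplings.
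\end{abstract}

\maketitle

\section{Introduction}

The Large Hadron Collider is measuring the couplings of the Higgs boson with growing precision, and a Higgs factory would go much further. If the Higgs is a pseudo-Nambu-Goldstone boson (PNGB) of a symmetry breaking $G\to H$ at a scale $f$ \cite{KG,LH,MCHM}, its couplings depart from those of the standard model (SM) at order $v^2/f^2$ \cite{SILH}. There are many such models, so it is important to know which features of the departure follow from symmetry alone. We denote by $\kappa_W$, $\kappa_t$ and $\kappa_g$ the couplings to $W$ bosons, top quarks and gluons, in units of their SM values.

Low, Rattazzi and Vichi \cite{LRV} studied this question at dimension six. They showed that the non-linear sigma model (nl$\sigma$m) and the exchange of heavy vectors both contribute positively to the coefficient $c_H$ of ${\cal O}_H=[\partial_\mu(H^\dagger H)]^2$, which reduces $\kappa_W$. They traced negative contributions to doubly-charged states. They also observed, without proof, that the non-linearity $c_y^{(t)}$ of the top Yukawa coupling was positive in the models they surveyed. Their conclusion was that gluon fusion is reduced in all composite Higgs models.

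Several related results are known. Kominis and Koulovassilopoulos \cite{KK} had proved $\kappa_W\le1$ to all orders in $v/f$, for a vacuum along a doublet direction and without heavy vectors. The dispersion relation for $c_H$ was extended to the broken phase in Ref.~\cite{FRU} and applied at one loop in Ref.~\cite{GMO}. The sum rule of Gunion, Haber and Wudka \cite{GHW} acquires in a nl$\sigma$m a term given by the curvature of field space \cite{AJM2,NTTU}. For custodial symmetric cosets, Ref.~\cite{LLY} obtained $\kappa_W^2=1-v^2/f^2$, with the normalization of $f$ left undetermined. In the fermion sector, $\kappa_g$ and $\kappa_t$ can deviate in either direction when there are several Yukawa invariants \cite{AG,MRST,LLW}. The reduction of $\kappa_W$, on the other hand, is usually taken to hold for every compact $G$, with enhancement reserved for non-compact groups \cite{AJM1,LLY}. Ref.~\cite{AJM2} noted that unequal decay constants can give a compact group negative curvature, but we know of no Higgs model that exploits this.

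In this paper we ask how large the reduction must be, and when it can be avoided. Our main result is
\beq
\label{main}
\sum_i\kappa_{W,i}^2\ \le\ 1-\frac{\eta}{2}\left(\frac{v^2}{f_L^2}+\frac{v^2}{f_Y^2}\right).
\eeq
The sum runs over all neutral scalars. The scales $f_L$ and $f_Y$ are fixed by the embedding of $SU(2)_L\times U(1)_Y$ in $G$, and $\eta=1$ without heavy vectors and $3/4$ with them. Eq.~(\ref{main}) holds to all orders in $v/f$, for every compact coset with a single decay constant. It applies in every vacuum with $\rho=1$ and no $H^{--}W^+W^+$ coupling, and Eq.~(\ref{master}) is the version without these two conditions. We then show that the assumption of a single decay constant, which is implicit in Refs.~\cite{LRV,KK}, is essential, and we characterize the cosets in which dropping it can reverse the sign of $c_H$.

Section \ref{sec:lag} sets up the Lagrangian. Section \ref{sec:W} treats the coupling to $W$ bosons, and Section \ref{sec:top} the couplings to gluons and top quarks. Section \ref{sec:disc} collects the results and their limitations.

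\section{The Effective Lagrangian}
\label{sec:lag}

Let $G$ be compact, and let $\fg$ and $\fh$ be the Lie algebras of $G$ and $H$, with anti-Hermitian generators. We fix a positive invariant scalar product on $\fg$,
\beq
\label{cyc}
([A,B],C)=(B,[C,A]),\qquad |A|^2\equiv(A,A).
\eeq
By a nl$\sigma$m with a {\em single decay constant} we mean
\beq
\label{lag}
{\cal L}=\frac12\left|(U^{-1}D_\mu U)_\perp\right|^2-V(U),\qquad U\in G,
\eeq
where $\perp$ denotes the projection orthogonal to $\fh$. The decay constant is absorbed in the scalar product, and it may differ between the factors of $G$. For $SO(N+1)/SO(N)$, for instance, $(A,B)=-(f^2/2)\,{\rm Tr}\,AB$. The kinetic term necessarily has this form when the PNGBs fill one irreducible multiplet of $H$. Products of such models, including mooses, have it too. The potential $V$ is gauge invariant and otherwise arbitrary.

We gauge a subgroup $SU(2)_L\times U(1)_Y\times K$ of $G$. The first two factors have generators $T_a$ and $Y$, with $[T_1,T_2]=T_3$. Their gauge fields are the ones that couple to the light fermions, as in the oblique basis of Ref.~\cite{LRV}. The group $K$, with algebra $\fk$, describes the heavy vectors. It may be trivial, and we assume it is completely broken. The two scales in Eq.~(\ref{main}) are
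\beq
\label{fLY}
f_L^2=2|T_3|^2,\qquad f_Y^2=2|Y|^2 .
\eeq
They are invariant under conjugation, so they do not depend on the vacuum or on $V$. For simple $G$, $f_L^2$ is proportional to $f^2$ times the Dynkin index of the embedding of $SU(2)_L$. In $SO(5)/SO(4)$ one has $f_L=f_Y=f$.

Consider any vacuum that breaks the electroweak group to electromagnetism. We conjugate the gauged generators so that it sits at $U=1$, and define
\beq
\fn=\fh\oplus\fk .
\eeq
This is a direct sum of vector spaces, in general neither orthogonal nor a subalgebra. At two-derivative order, integrating out the heavy vectors means minimizing the kinetic term over them. This replaces $\perp$ by the projection orthogonal to $\fn$, for any value of their gauge couplings. There is a unique decomposition
\beq
\label{decomp}
\hat T_a\equiv T_a+w_a=P_a+z_a,\qquad w_a\in\fk,\quad z_a\in\fh,\quad P_a\perp\fn .
\eeq
The $P_a$ are the directions of the eaten Goldstone bosons. Unbroken electromagnetism means $T_3+Y\in\fn$, and it implies $|P_1|=|P_2|$. The Fermi scale and the $\rho$ parameter are
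\beq
\label{vrho}
v^2=4|P_1|^2,\qquad \rho=\frac{|P_1|^2}{|P_3|^2}.
\eeq

A canonically normalized physical scalar $\phi$ corresponds to $U=e^{\phi X}$, with $X$ a unit vector orthogonal to $\fn$ and to the $P_a$. Whatever the potential, the mass eigenstates form an orthonormal basis of such vectors. We write their couplings as
\beq
\label{kappas}
{\cal L}\supset\frac{g^2v}{4}\Big[2\sum_i\kappa_{W,i}\,h_iW^+_\mu W^{-\mu}
+\sum_j\big(\kappa_{++,j}\,H_j^{--}W^+_\mu W^{+\mu}+{\rm h.c.}\big)\Big],
\eeq
and set $\kappa_{++}^2=\sum_j|\kappa_{++,j}|^2$. These are couplings at zero momentum. On shell there are further corrections, suppressed by $m_W^2$ over the squared mass of the heavy states. For one light doublet and $v\ll f$, the coefficient $c_H$ is related to them by $\kappa_W=1-c_Hv^2/(2f^2)$ \cite{SILH}.

\section{Theoretical Constraints on $\kappa_W$}
\label{sec:W}

We first derive an exact sum rule for the couplings in Eq.~(\ref{kappas}) and then bound its remainder from below. Afterwards we allow for several decay constants.

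\subsection{Contributions From the Sigma Model and Heavy Vectors}

For real numbers $W^a$, the quantity $|W^aP_a|^2$ at a general $U$ is the minimum of $|U^{-1}(W^aT_a+w)U-z|^2$ over $w\in\fk$ and $z\in\fh$. Its first variation can be computed at fixed $w$ and $z$. For $U=e^{\phi X}$ this gives
\beq
\label{vary}
\frac{\partial}{\partial\phi}|W^aP_a|^2=-2W^aW^b\,(M_{ab},X),\qquad M_{ab}\equiv[\hat T_a,P_b].
\eeq
For $a,b=1,2$ we decompose
\beq
M_{11}=S+E_1,\quad M_{22}=S-E_1,\quad M_{12}=E_2+N,\quad M_{21}=E_2-N .
\eeq
Electric charge rotates the index $a$. Hence $S$ and $N$ are neutral, while $E_1$ and $E_2$ are the real components of an object of charge two. We also define $C=[P_1,P_2]$.

We need three consequences of Eq.~(\ref{cyc}).
\begin{enumerate}
\item $M_{ab}$ is orthogonal to $\fk$. Indeed $T_a$ commutes with any $w\in\fk$, so $(M_{ab},w)=(P_b,[w,w_a])=0$.
\item $M_{ab}-[P_a,P_b]=[z_a,P_b]$ is orthogonal to $\fh$, because $(P_b,[z,z_a])=0$ for $z\in\fh$. In particular $S$, $E_1$, $E_2$ and $N-C$ are orthogonal to $\fh$.
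\item Since $[T_3,\hat T_1]=T_2$, $[T_3,\hat T_2]=-T_1$ and $[Y,\hat T_a]=0$,
\beq
\label{ward}
(N,T_3)=|P_1|^2,\qquad (N,Y)=0 .
\eeq
\end{enumerate}
By the first two facts, $S$ and $E_{1,2}$ are orthogonal to $\fn$. They are also orthogonal to the $P_a$. This follows from charge conservation, except for $(S,P_3)$, which vanishes because $|P_1|^2+|P_2|^2$ is invariant under the gauge rotation generated by $T_3$. Thus $S$ and $E_{1,2}$ point along physical scalars. Comparing Eqs.~(\ref{vary}) and (\ref{kappas}), we find
\beq
\label{kSE}
\sum_i\kappa_{W,i}^2=\frac{4|S|^2}{|P_1|^2},\qquad
\kappa_{++}^2=\frac{4\,(|E_1|^2+|E_2|^2)}{|P_1|^2}.
\eeq

The Jacobi identity, together with Eq.~(\ref{cyc}), gives
\beq
\label{jac}
([\hat T_1,\hat T_2],C)=(M_{11},M_{22})-(M_{12},M_{21})=|S|^2+|N|^2-|E_1|^2-|E_2|^2 .
\eeq
To evaluate the left-hand side, we substitute $z_a=\hat T_a-P_a$ in $[z_1,z_2]$ and obtain
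\beq
\label{tau}
\tau\equiv2N-C=[\hat T_1,\hat T_2]-[z_1,z_2].
\eeq
Since $[\hat T_1,\hat T_2]=T_3+[w_1,w_2]$, we can write
\beq
\tau=P_3+u,\qquad u\in\fn .
\eeq
Facts 1 and 3 give $([\hat T_1,\hat T_2],N)=|P_1|^2$. Fact 2 gives $([\hat T_1,\hat T_2],C-N)=(\tau,C-N)$. Inserting the sum of these in Eq.~(\ref{jac}), with $N=(C+\tau)/2$, we get
\beq
|S|^2-|E_1|^2-|E_2|^2=|P_1|^2-\frac14|C|^2-\frac34|\tau|^2 .
\eeq
Finally $|\tau|^2=|P_3|^2+|u|^2$, so that
\beq
\label{sumrule}
\sum_i\kappa_{W,i}^2=4-\frac3\rho+\kappa_{++}^2-\Delta,\qquad
\Delta=\frac{|C|^2+3|u|^2}{|P_1|^2}.
\eeq
For $\Delta=0$ this is the sum rule of Ref.~\cite{GHW}. The remainder is the curvature term of Refs.~\cite{AJM2,NTTU}, and its form is an instance of O'Neill's formula for quotients \cite{ONeill}. The advantage of the present derivation is that it ties $C$ and $u$ to $N$, two of whose components are known exactly from Eq.~(\ref{ward}).

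\subsection{The Minimal Reduction}

We have $C+u=2N-P_3$. Also $(P_3,T_3)=-(P_3,Y)=|P_3|^2$, because $T_3+Y\in\fn$. Eq.~(\ref{ward}) then gives
\beq
(C+u,T_3)=2|P_1|^2-|P_3|^2,\qquad (C+u,Y)=|P_3|^2 .
\eeq
The two generators are orthogonal, since $(T_3,Y)=([T_1,T_2],Y)=0$. Projecting $C+u$ on them,
\beq
\label{bessel}
|C+u|^2\ \ge\ \frac{(2|P_1|^2-|P_3|^2)^2}{|T_3|^2}+\frac{|P_3|^4}{|Y|^2}.
\eeq

It remains to compare $|C+u|^2$ with the numerator of $\Delta$. In general
\beq
|C|^2+3|u|^2=\frac34|C+u|^2+\frac14|C-3u|^2\ \ge\ \frac34|C+u|^2 .
\eeq
Without heavy vectors we can do better. In that case $u\in\fh$, and fact 2 says that $2(N-C)=P_3+u-C$ is orthogonal to $u$. Hence $(C,u)=|u|^2$ and $|C|^2+3|u|^2=|C+u|^2$.

Combining these results with Eqs.~(\ref{fLY}), (\ref{vrho}) and (\ref{sumrule}), we arrive at
\beq
\label{master}
\boxed{\ \sum_i\kappa_{W,i}^2\ \le\ 4-\frac3\rho+\kappa_{++}^2
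-\frac{\eta}{2}\left[\Big(2-\frac1\rho\Big)^2\frac{v^2}{f_L^2}+\frac1{\rho^2}\frac{v^2}{f_Y^2}\right]\ }
\eeq
with $\eta=1$ if $K$ is trivial and $\eta=3/4$ otherwise. We have not expanded in $v/f$. Nor have we assumed custodial symmetry, a symmetric coset, or that only doublets get expectation values.

Eq.~(\ref{main}) is the case $\rho=1$, $\kappa_{++}=0$. The second condition is automatic if the coset contains no doubly-charged PNGB, or if all such states are odd under a parity that leaves the $W$ invariant. At leading order in $v/f$, Eq.~(\ref{main}) strengthens $c_H>0$ to
\beq
\label{cHbound}
\frac{c_H}{f^2}\ \ge\ \frac\eta2\left(\frac1{f_L^2}+\frac1{f_Y^2}\right).
\eeq

Two examples serve as checks. In both, $v=f\sin\theta$ and $\kappa_W=\cos\theta$.
\begin{itemize}
\item In $SO(5)/SO(4)$, $\rho=1$ and $f_L=f_Y=f$. Eq.~(\ref{main}) is an equality for every $\theta$, so the coefficient $\eta=1$ cannot be improved.
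\item In $SU(3)/SU(2)\times U(1)$, $\rho=1/\cos^2\theta$, $f_L^2=f^2/2$ and $f_Y^2=f^2/6$. The exact remainder is $\Delta=4\sin^2\theta$. The bound is $\Delta\ge4\sin^2\theta\,(1-\sin^2\theta\cos^2\theta)$, which is saturated at leading order.
\end{itemize}

\subsection{Several Decay Constants}
\label{sec:several}

When the PNGBs form a reducible representation of $H$, each multiplet can have its own decay constant. The general kinetic term is $\frac12\|U^{-1}D_\mu U\|^2$, where $\|\cdot\|^2$ is any non-negative $H$-invariant quadratic form on $\fg$ that vanishes exactly on $\fh$. We now compute the sigma model contribution $c_H^{(\sigma)}$ for this kinetic term. As in Ref.~\cite{LRV}, we omit the heavy vectors and set the PNGBs other than the Higgs to zero. From here on $U=1$ denotes the point where the electroweak group is unbroken.

Let $\fm_0$ be the irreducible $H$-multiplet of broken generators that contains the Higgs doublet. We assume that no other PNGB multiplet is equivalent to it. By Schur's lemma, $\fm_0$ is orthogonal to the other multiplets in both $|\cdot|$ and $\|\cdot\|$, and the two norms are proportional on it. We normalize $|\cdot|$ so that they agree there.

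Let $X\in\fm_0$ be the unit generator of the neutral Higgs $h$, and define
\beq
X'=2[T_1,X],\qquad Z=[X,X'] .
\eeq
Because $X$ belongs to a doublet, $X'$ is also a unit vector in $\fm_0$. For $U=e^{hX}$,
\beq
2\,U^{-1}T_1U=2T_1+hX'-\frac{h^2}2Z+\frac{h^3}6[X,Z]+\dots
\eeq
Here $T_1\in\fh$, $(X',Z)=0$ and $(X',[X,Z])=-|Z|^2$. Therefore
\beq
v^2(h)=\|2\,U^{-1}T_1U\|^2=h^2+\left(\frac14\|Z\|^2-\frac13|Z|^2\right)h^4+\dots
\eeq
From $\kappa_W=dv/dh$ we read off
\beq
\label{cHgen}
\frac{c_H^{(\sigma)}}{f^2}=|Z|^2-\frac34\|Z\|^2 ,
\eeq
in agreement with the general formula for the curvature of a homogeneous space \cite{Puttmann}.

There are two possibilities. If $Z\in\fh\oplus\fm_0$, the right-hand side equals $|Z_\fh|^2+\frac14|Z_{\fm_0}|^2$. This is strictly positive, because $(Z,T_1)=1/2$. If instead $Z$ has a component in another multiplet, we can increase the decay constants outside $\fm_0$. Then $\|Z\|^2$ grows without limit while $|Z|^2$ stays fixed. We conclude that
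\beq
\label{criterion}
c_H^{(\sigma)}>0\ \text{ for all decay constants}\quad\Longleftrightarrow\quad [X,X']\in\fh\oplus\fm_0 .
\eeq
Symmetric cosets always satisfy the criterion. The generator $Z$ has unit electric charge and lies in the antisymmetric product of two Higgs multiplets. A violation therefore requires a PNGB that is a triplet with zero hypercharge, or a singlet with unit hypercharge. No doubly-charged PNGB is needed.

\subsection{A Compact Coset With $\kappa_W>1$}
\label{sec:S7}

A simple coset that violates Eq.~(\ref{criterion}) is
\beq
\frac{SO(5)\times SU(2)'}{SU(2)_L\times SU(2)_R},
\eeq
where $SU(2)_R$ is the diagonal combination of $SU(2)'$ and the second $SU(2)$ in $SO(4)\subset SO(5)$. This is the squashed seven-sphere, familiar from geometry and supergravity \cite{squashed}. The PNGBs transform as $({\bf 2},{\bf 2})\oplus({\bf 1},{\bf 3})$.

We describe them by a unit column of two quaternions, $\Sigma=(q_1,q_2)^T$. The group $Sp(2)\simeq SO(5)$ acts from the left, and $SU(2)'$ acts by unit quaternions from the right. The point $(0,1)^T$ is preserved by
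\beq
q_1\to l\,q_1\bar r,\qquad q_2\to r\,q_2\bar r,\qquad (l,r)\in SU(2)_L\times SU(2)_R .
\eeq
The Higgs is $q_1$. There are two invariant kinetic terms,
\beq
\label{S7}
{\cal L}=\frac{F^2}2\left(|D_\mu\Sigma|^2+\epsilon\,|\Sigma^\dagger D_\mu\Sigma|^2\right),
\eeq
where the bars now denote the quaternion norm. The kinetic energy is positive for $\epsilon>-1$.

A small potential $V=\mu^4|q_2-c_0|^2$, with $0<c_0<1$, selects a vacuum of the form
\beq
\Sigma=(s,c)^T,\qquad s=\sin(h/F),\quad c=\cos(h/F).
\eeq
The custodial subgroup $l=r$ is unbroken, so $\rho=1$ and $\kappa_Z=\kappa_W$. The field $h$ is the only custodial singlet. It is canonically normalized, because $\Sigma^\dagger\partial_h\Sigma=0$.

The generator $T_a$ acts on $q_1$ as $e_a/2$, with $e_a$ the imaginary units. Hence $|T_1\Sigma|^2=s^2/4$ and $|\Sigma^\dagger T_1\Sigma|^2=s^4/4$, which gives
\beq
\label{S7W}
v^2=F^2s^2(1+\epsilon s^2),\qquad
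\kappa_W=\frac{c\,(1+2\epsilon s^2)}{\sqrt{1+\epsilon s^2}}=1+\frac{3\epsilon-1}{2}\,\frac{v^2}{F^2}+\dots
\eeq
For $\epsilon>1/3$ we have $c_H<0$, and the coupling is enhanced at small $v/F$.

One might suspect that such values of $\epsilon$ cannot come from a consistent ultraviolet theory. In the Appendix we obtain any $\epsilon>0$ from a renormalizable model with exact $SO(5)\times SU(2)'$ symmetry. That model has doubly-charged scalars, as the dispersion relations of Refs.~\cite{LRV,FRU} require. They are heavy radial modes, and their masses respect the global symmetry. So the doubly-charged channel can dominate even when the Goldstone symmetry is exact, contrary to the expectation in Ref.~\cite{LRV}.

\section{Theoretical Constraints on $\kappa_g$ and $c_y^{(t)}$}
\label{sec:top}

Let ${\cal M}(h)$ be the mass matrix of the top quark and its partners of charge $2/3$. By the low-energy theorem \cite{LET}, their contribution to the Higgs-gluon coupling is
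\beq
\label{let}
\kappa_g=v\,\frac{\partial}{\partial h}\log|\det{\cal M}(h)| .
\eeq
We take the vacuum and the Higgs boson to lie along a doublet direction, $U=e^{hX}$. In the next two subsections the kinetic term is that of Eq.~(\ref{lag}). Some condition on the fermions is unavoidable, in view of the examples in Refs.~\cite{MRST,LLW}.

\subsection{The Fermion Determinant}

We consider models in which
\beq
\label{det}
\det{\cal M}(h)\propto\langle L|e^{ih{\cal X}}|R\rangle .
\eeq
Here the Hermitian matrix ${\cal X}$ is proportional to the Higgs generator in some representation of $G$. The unit vector $R$ is a weak singlet, and $L$ belongs to a weak doublet.

This form arises in two common situations, for any number of partners. If only one column of ${\cal M}$ depends on the Higgs, as in the collective Yukawa coupling of the next subsection, it follows by expanding along that column. In partial compositeness the determinant is proportional to the mass form factor at zero momentum \cite{AG,MRST,LLW}. Then $L$ is the product of the spurions, and $R$ is an $H$-invariant tensor.

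The center of the weak $SU(2)$ flips the signs of ${\cal X}$ and $L$, so only $\sin(h{\cal X})$ contributes to Eq.~(\ref{det}). Thus
\beq
\label{fourier}
\det{\cal M}(h)\propto\sum_{k>0}y_k\sin kh ,
\eeq
where $k$ runs over the absolute values of the eigenvalues of ${\cal X}$. The $y_k$ can all be taken non-negative in each of the following cases.
\begin{enumerate}
\item[(a)] Only one value of $k$ contributes.
\item[(b)] $L\propto{\cal X}R$. This is automatic if the representation contains only one doublet.
\item[(c)] $R$ is a singlet of $SO(4)$, and $L$ lies in the bidoublet obtained by acting on $R$ with the four Higgs generators. This is automatic if $L$ belongs to a bidoublet and the representation contains only one.
\end{enumerate}
Case (a) is immediate. In case (b) the determinant is proportional to $\langle R|{\cal X}\sin(h{\cal X})|R\rangle$. Then $y_k$ is $k$ times the probability of finding $|{\cal X}|=k$ in the state $R$. Case (c) reduces to (b), because the other three states of the bidoublet form a custodial triplet, which is orthogonal to the custodial singlet $e^{ih{\cal X}}R$.

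For $SO(5)/SO(4)$, case (c) covers every Yukawa interaction built from a single irreducible representation of $SO(5)$. Indeed, the irreducible representations with an $SO(4)$ singlet are the symmetric traceless tensors, and the only weak doublets in each of them form a single bidoublet.

We also need $v\le h$. The unit generator $X$ is orthogonal to $\fh\oplus\fk$ at $h=0$. It commutes with $U$, so it stays orthogonal to $U^{-1}\fk\,U$, and $h$ is canonical along the whole path. Let $\hat T_1\in\fh$ be the unbroken weak generator at $h=0$. Since $P_1$ is a projection that annihilates $\fh$,
\beq
v=2|P_1|\le2\,|U^{-1}\hat T_1U-\hat T_1|\le2h\,|[\hat T_1,X]|=h .
\eeq

Let $k_-$ and $k_+$ be the smallest and largest frequencies in Eq.~(\ref{fourier}), and take $0<k_+h\le\pi/2$. By Eq.~(\ref{let}), $\kappa_g/v$ is the average of $k\cot kh$ with the non-negative weights $y_k\sin kh$. In this range $k\cot kh$ is non-negative and decreases with both $k$ and $h$. Therefore, in cases (a)--(c),
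\beq
\label{kg}
0\ \le\ \kappa_g\ \le\ k_-v\,\cot(k_-v)\ <\ 1 .
\eeq
Unlike the sign of the partner contribution alone \cite{LRV}, this bound does not depend on the number of partners.

\subsection{A Lower Bound on $c_y^{(t)}$}
\label{sec:cy}

The coefficient $c_y^{(t)}$ is defined in Ref.~\cite{LRV} through the light eigenvalue of ${\cal M}$,
\beq
m_t^2(h)\propto h^2\left(1-c_y^{(t)}\frac{h^2}{f^2}+\dots\right).
\eeq
Its sign does not follow from Eq.~(\ref{kg}), because the heavy eigenvalues also depend on $h$.

Consider a collective Yukawa coupling $\lambda\,\bar\chi_L\,r(h)\,t_R$, with $r=e^{ih{\cal X}}R$ and $\chi_L$ a multiplet of left-handed fermions. We add any number of other fermions, with Higgs-independent masses. Then
\beq
{\cal M}{\cal M}^\dagger=A+\lambda^2\,rr^\dagger ,
\eeq
where $A\ge0$ is constant and its kernel is spanned by the left-handed top, $L$. We make two assumptions. The first is condition (b). The second is that $A$ does not mix $R$ with the other components of $\chi_L$, directly or through other fields. Components orthogonal to $R$ and $L$ may also be absent altogether. These assumptions hold in the littlest Higgs model \cite{LH} and in the $SU(3)/SU(2)$ model of Ref.~\cite{PPP}.

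Write $r=\varphi R+\psi L+r_\perp$ and $\mu_n=\langle R|{\cal X}^n|R\rangle$. Then
\beq
\varphi=1-\frac{\mu_2h^2}2+\dots,\qquad
|\psi|^2=\mu_2h^2\Big(1-\frac{\mu_4h^2}{3\mu_2}+\dots\Big),\qquad r_\perp={\cal O}(h^2).
\eeq
The eigenvalue equation $1+\lambda^2r^\dagger(A-m_t^2)^{-1}r=0$ becomes
\beq
\frac{\lambda^2|\psi|^2}{m_t^2}=1+\varphi^2\Big(a+b\,\frac{m_t^2}{\lambda^2}\Big)+{\cal O}(h^4),
\eeq
with $a=\lambda^2\langle R|A^{-1}|R\rangle$ and $b=\lambda^4\langle R|A^{-2}|R\rangle$. The inverses are taken on the complement of $L$. Solving to relative order $h^2$,
\beq
\frac{c_y^{(t)}}{f^2}=\frac{\mu_4}{3\mu_2}-\mu_2\left[\frac a{1+a}-\frac b{(1+a)^2}\right].
\eeq
The Cauchy-Schwarz inequality gives $\mu_4\ge\mu_2^2$ and $b\ge a^2$. The bracket is then at most $a/(1+a)^2\le1/4$, and so
\beq
\label{cy}
\frac{c_y^{(t)}}{f^2}\ \ge\ \frac1{12}\,\langle R|{\cal X}^2|R\rangle\ >\ 0 .
\eeq
For this class of models, Eq.~(\ref{cy}) proves the sign observed in Ref.~\cite{LRV}, for any compact group and any number of partners. Equality holds for one frequency and one partner with $a=1$, where $m_t\propto\sin(kh/2)$.

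\subsection{Enhanced Gluon Fusion With a Natural Top Sector}

We now add the simplest collective top sector to the model of Section \ref{sec:S7}. Write $\Sigma$ as a complex $4\times2$ matrix and let $\sigma$ be its first column, so that $\sigma=(s,0,c,0)^T$ in the vacuum. Take $\chi_L=(t_L,b_L,T_L,B_L)^T$ in the ${\bf 4}$ of $SO(5)$. We give $t_R$ the charge $1/2$ under the third generator of $SU(2)'$, and set $Y=T_R^3+1/6$ on the quarks. The mass terms are
\beq
-{\cal L}=yF\,\bar\chi_L\,\sigma\,t_R+M\,(\bar T_LT_R+\bar B_LB_R)+{\rm h.c.}
\eeq
The mass of $B$ does not depend on $h$. In the sector of charge $2/3$,
\beq
{\cal M}=\begin{pmatrix}yFs&0\\ yFc&M\end{pmatrix},\qquad
{\rm Tr}\,{\cal M}^\dagger{\cal M}=y^2F^2+M^2,\qquad\det{\cal M}=yFMs .
\eeq
The trace is constant, so the top quadratic divergence cancels. The determinant grows with $h$, so the partner mass $m_T$ decreases, and the partner interferes destructively with the top. By Eq.~(\ref{cy}), $c_y^{(t)}>0$. The top sector thus has both properties from which Ref.~\cite{LRV} inferred a reduction, and it has only one Yukawa invariant.

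Nevertheless, Eqs.~(\ref{S7W}) and (\ref{let}) give
\beq
\kappa_g=c\sqrt{1+\epsilon s^2},\qquad
\kappa_W=\kappa_g\,\frac{1+2\epsilon s^2}{1+\epsilon s^2},\qquad
\kappa_t=\kappa_g-v\frac{\partial\log m_T}{\partial h}>\kappa_g .
\eeq
Since $\kappa_g^2=1+(\epsilon-1)s^2-\epsilon s^4$, we find
\beq
\label{enh}
\kappa_W,\ \kappa_Z,\ \kappa_t,\ \kappa_g\ >\ 1\qquad\text{for}\quad\epsilon>1,\quad0<s^2<1-\frac1\epsilon .
\eeq
There is no conflict with Eq.~(\ref{kg}). Its proof used $v\le h$, which relies on a single decay constant.

\section{Discussion and Summary}
\label{sec:disc}

\subsection{Size of Effects}

A sign constraint allows the deviation to be arbitrarily small. Eq.~(\ref{main}) does not, and it converts a measurement into a limit on the scale of compositeness. If $\kappa_W^2>1-\delta$ for the observed Higgs boson, every model covered by Eq.~(\ref{main}) must satisfy
\beq
\frac1{f_L^2}+\frac1{f_Y^2}<\frac{2\delta}{\eta\,v^2}.
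\eeq
No choice of potential or of scalar mixing evades this limit. Heavy vectors weaken it by at most a factor $4/3$.

The bound can also be phrased in terms of vacuum alignment. Take $G$ simple and $K$ trivial, and average $v^2=4|P_1|^2$ over $G/H$ with the invariant measure. The adjoint representation is irreducible, so $\langle v^2\rangle=2f_L^2\dim(G/H)/\dim G$. Eq.~(\ref{main}) then implies
\beq
\frac{v^2}{\langle v^2\rangle}\ \le\ \frac{\dim G}{\dim(G/H)}\,\big(1-\kappa_W^2\big).
\eeq
For a given coset, a SM-like coupling forces $v^2$ far below its typical value.

\subsection{Range of Validity}

The results on $\kappa_W$ hold at tree level and two-derivative order. They do not include scalar resonances outside the nl$\sigma$m. We have not bounded $\kappa_{++}$, so Eq.~(\ref{master}) alone does not fix the sign of $\kappa_W-1$ in little Higgs models with a triplet expectation value. The argument of Ref.~\cite{LRV} for those models assumes that their infrared coset has $c_H>0$. By Eq.~(\ref{criterion}), this has to be checked model by model. We do not know whether $\eta=3/4$ is optimal.

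Eq.~(\ref{kg}) concerns the quarks of charge $2/3$. Bottom partners with Higgs-dependent masses give a separate contribution \cite{AG}. The model of Section \ref{sec:S7} is an existence proof, and we have not confronted it with data.

\subsection{Summary}

For a compact coset with a single decay constant we have shown that
\begin{itemize}
\item the couplings to $W$ bosons obey Eq.~(\ref{master}) to all orders in $v/f$. For $\rho=1$ and $\kappa_{++}=0$ this forces a minimal reduction of $\kappa_W$, which $SO(5)/SO(4)$ attains.
\item gluon fusion obeys Eq.~(\ref{kg}) whenever one of the conditions (a)--(c) holds.
\item $c_y^{(t)}$ obeys the sharp bound in Eq.~(\ref{cy}) for the collective Yukawa couplings of Section \ref{sec:cy}.
\end{itemize}
With several decay constants,
\begin{itemize}
\item if the Higgs multiplet occurs once among the PNGBs, the sign of $c_H^{(\sigma)}$ is protected if and only if the commutator condition in Eq.~(\ref{criterion}) holds.
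\item the couplings to $W$, $Z$, top quarks and gluons can all be enhanced together, with a compact group, custodial symmetry and a natural top sector.
\end{itemize}
An observed enhancement of $\kappa_W$ would therefore not rule out a PNGB Higgs from a compact group, even in the absence of doubly-charged PNGBs. It could instead signal a singly-charged PNGB with a large decay constant.

\section*{APPENDIX: A Renormalizable Completion}

Regard $\Sigma$ as an isometric map from $\mathbb C^2$ to $\mathbb C^4$. Let $\Sigma^{(k)}$ be the restriction of $\Sigma^{\otimes k}$ to symmetric tensors, an isometric map from ${\rm Sym}^k\mathbb C^2$ to ${\rm Sym}^k\mathbb C^4$.

Introduce scalars $\Phi_k$, $k=1,\dots,n$, in the representation $({\rm Sym}^k{\bf 4},\,{\bf k+1})$ of $Sp(2)\times SU(2)'$. The field $\Phi_1$ is a column of two quaternions, and the others are complex. Take
\bea
{\cal L}&=&\frac12\sum_{k=1}^n{\rm Tr}\,D_\mu\Phi_k^\dagger D^\mu\Phi_k-V_0,\nonumber\\
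V_0&=&\lambda_0\big({\rm Tr}\,\Phi_1^\dagger\Phi_1-F_1^2\big)^2
+\sum_{k=2}^n\big|m_k\Phi_k-g_k\,{\rm Sym}(\Phi_{k-1}\otimes\Phi_1)\big|^2 ,
\eea
where Sym symmetrizes both sets of indices and all parameters are positive. The potential is invariant, quartic and non-negative. It vanishes exactly on
\beq
\label{vac}
\Phi_k=\frac{F_k}{\sqrt{k+1}}\,\Sigma^{(k)} .
\eeq
The ratios $g_k/m_k$ can be chosen to give any positive values of the $F_k$, with all couplings small.

A massless fluctuation must leave the expression inside each square unchanged to first order. This fixes the norm of $\Phi_1$ and determines every $\delta\Phi_k$ in terms of $\delta\Phi_1$. The seven Goldstone bosons are therefore the only massless scalars. Their two-derivative Lagrangian follows by inserting Eq.~(\ref{vac}) in the kinetic terms.

Decompose $\delta\Sigma=\Sigma\,\omega+\delta_\perp$, with $\Sigma^\dagger\delta_\perp=0$ and $\omega=\Sigma^\dagger\delta\Sigma$ an imaginary quaternion. The variation of $\Sigma^{(k)}$ is a sum over its $k$ factors. The $k$ terms containing $\delta_\perp$ are orthogonal to each other and to the rest. The terms containing $\omega$ add up to $2i\,\vec\omega\cdot\vec J$ acting on spin $j=k/2$. The average of $(2\,\vec\omega\cdot\vec J)^2$ over this multiplet is $\frac43j(j+1)|\omega|^2$. Hence
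\beq
\frac{1}{k+1}{\rm Tr}\,\delta\Sigma^{(k)\dagger}\delta\Sigma^{(k)}
=k|\delta_\perp|^2+\frac{k(k+2)}3|\omega|^2
=k|\delta\Sigma|^2+\frac{k(k-1)}3|\Sigma^\dagger\delta\Sigma|^2 .
\eeq
We obtain Eq.~(\ref{S7}) with
\beq
F^2=\sum_kkF_k^2,\qquad \epsilon=\frac{\sum_kk(k-1)F_k^2}{3\sum_kkF_k^2}.
\eeq
Every value $0<\epsilon<(n-1)/3$ is attained. Thus $n=3$ suffices for $\kappa_W>1$, and $n=5$ for Eq.~(\ref{enh}). The Yukawa coupling and the small symmetry-breaking potential involve only $\Phi_1$, so they are renormalizable too. The doubly-charged states first appear in $\Phi_2$, which contains a $({\bf 3},{\bf 3})$ of $SU(2)_L\times SU(2)_R$.

\end{document}
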